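\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Singularities and quantum oscillations in the collapse of a self-gravitating magnetized Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the collapse of a degenerate electron gas in a Bianchi-I spacetime with a magnetic field along a principal axis. All Landau levels are kept, and the Maxwell stress may be omitted or included. Every solution ends either in a Kasner singularity or in an isotropic one. Isotropic singularities are non-generic and occur only at a discrete set of Landau fillings, infinitely many of which are attained. Without the Maxwell stress, we prove that any field above an explicit threshold produces a cigar along the field, an effect previously seen only numerically. Weak fields behave differently: the end state of shear-free collapse alternates between cigar and pancake infinitely often, with the de Haas--van Alphen period in the inverse field. With the Maxwell stress, a cigar along the field never forms, and the strong-field limit is a pancake.
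\end{abstract}

\maketitle

\section{Introduction}

The electrons in a magnetic white dwarf or a neutron star occupy Landau levels, so their pressure depends on direction \cite{CC}. When only the lowest level is filled, the pressure across the field vanishes. This led to the proposal that strongly magnetized matter collapses into an elongated configuration \cite{Chaichian}. The Bianchi-I spacetime is the simplest setting in which to test the proposal in General Relativity.

Ulacia Rey, P\'erez Mart\'inez and Sussman \cite{UPS} integrated this model numerically, keeping the lowest level. They found point-like and cigar-like singularities. Their main conclusion was that a sufficiently large initial field always gives a cigar along the field, and for shear-free data they described a threshold at which the singularity becomes anisotropic. Later numerical work treated neutrons \cite{Neutron} and electrons at finite temperature \cite{FiniteT}. We know of no proof of these conclusions.

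Analytic results exist for other sources. The perfect fluid with a magnetic field is classical \cite{Thorne,Jacobs,Collins,LeBlanc}, and there the tension of an aligned field is known to oppose a cigar along it. Calogero and Heinzle \cite{CH} classified Bianchi-I singularities for a large class of anisotropic matter. Their theorems assume $C^1$ stresses and a constant ratio of mean pressure to energy density. The Landau gas has neither property, because it is massive and its stresses have a corner at every Landau threshold. Lee, Nungesser, Stalker and Tod \cite{LNST} showed that a homogeneous magnetic field is incompatible with a conformal gauge singularity for a radiation fluid, but compatible with one for massless kinetic matter.

We work with the full equation of state. Two details differ from \cite{UPS}. We use the flux law $\B\propto(AB)^{-1}$ that follows from Maxwell's equations, as in \cite{Cosmic}, where \cite{UPS} has $(AB)^{-2}$. We also do not add the field-free gas to the sum over levels, since this would count the electrons twice. Proposition~\ref{prop:robust} shows that the strong-field conclusion also holds for the original choices, and at finite temperature.

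Section II gives the field equations and the properties of the magnetization that we need. Section III reduces the dynamics to one degree of freedom. Section IV contains the theorems and Section V the conclusion. The main results are a classification of all end states (Theorem~\ref{thm:class}), a proof of the strong-field claim of \cite{UPS} with an explicit threshold, together with its reversal by the Maxwell stress (Theorem~\ref{thm:strong}), and a weak-field law showing that no single threshold separates the outcomes (Theorem~\ref{thm:weak}).

\section{Kasner Metric with a Landau-Quantized Source}

We set $\hbar=c=m_e=1$ and $\kappa=8\pi G$. The metric is
\begin{equation}
ds^2=-dt^2+A^2dx^2+B^2dy^2+C^2dz^2,\qquad A(0)=B(0)=C(0)=1,
\end{equation}
and the field $\B$ points along $z$. Let $V=ABC$ and $(H_x,H_y,H_z)=(\dot A/A,\dot B/B,\dot C/C)$. The expansion is $\Theta=3H=\sum H_i$, the shear is $\Sigma^i=H_i-H$, and $\sigma^2=\frac12\sum(\Sigma^i)^2$.

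Put $\beta=\B/\B_c>0$, where $\B_c$ is the critical field, and let $\lambda=1/4\pi^2$ and $\alpha_\ell=2-\delta_{\ell0}$. At chemical potential $\mu>1$ and zero temperature, the number density, energy density and pressures are \cite{CC}
\begin{equation}\label{eos}
(n,U,p_\parallel,p_\perp)=2\lambda\beta\sum_{\ell\ge0}\alpha_\ell\int_{k\ge0,\;E\le\mu}\Big(1,\;E,\;\frac{k^2}{E},\;\frac{\ell\beta}{E}\Big)dk,
\qquad E=\sqrt{1+k^2+2\ell\beta}.
\end{equation}
The magnetization satisfies $\B\M=p_\parallel-p_\perp$. The trace $\TT=U-p_\parallel-2p_\perp$ is given by the same formula with integrand $1/E$, so
\begin{equation}\label{ineq}
p_\parallel>0,\qquad p_\perp\ge0,\qquad 0<\TT\le n\le U .
\end{equation}
The total energy density and pressures are
\begin{equation}
\UU=U+U_B,\qquad \PP_x=\PP_y=\PP_\perp=p_\perp+U_B,\qquad \PP_z=\PP_\parallel=p_\parallel-U_B,\qquad U_B=b\lambda(2\beta)^2 .
\end{equation}
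For $b=0$ only the gas gravitates, as in \cite{UPS}. The Maxwell value $U_B=\B^2/8\pi$ corresponds to $b=\pi/(8\alpha_{\rm em})$. We allow any $b\ge0$. The Einstein equations read
\begin{equation}\label{einstein}
3H^2=\kappa\,\UU+\sigma^2,\qquad \frac{d}{dt}(VH_i)=\kappa V\Big(\PP_i+\frac{\TT}{2}\Big).
\end{equation}
From (\ref{eos}) we have $p_\parallel=\mu n-U$, $\partial_\mu p_\parallel=n$ and $\beta\partial_\beta p_\parallel=p_\parallel-p_\perp$. Hence
\begin{equation}\label{firstlaw}
dU=\mu\,dn-(p_\parallel-p_\perp)\,d\beta/\beta .
\end{equation}
Flux conservation and energy balance are therefore equivalent to
\begin{equation}\label{cons}
\beta=\beta_0/(AB),\qquad n=n_0/V .
\end{equation}
A subscript $0$ marks values at $t=0$. The free data are $\mu_0$, $\beta_0$ and the shear. The constraint then fixes $\Theta_0$, which we take negative.

Define the Fermi momentum $k_F=\sqrt{\mu^2-1}$ and the \emph{filling} $\nu=k_F^2/2\beta$. The occupied levels are those with $\ell<\nu$, and
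\begin{equation}\label{N}
n=\lambda(2\beta)^{3/2}N(\nu),\qquad N(\nu)=\sum_\ell\alpha_\ell(\nu-\ell)_+^{1/2},\qquad
U=\frac{n}{N}\int_0^N\sqrt{1+2\beta\,\nu(X)}\;dX,
\end{equation}
where $\nu(X)$ is the inverse of $N$. The same integral with the reciprocal integrand gives $\TT$. Since $N(\nu)-\sqrt\nu$ is nondecreasing, $\sqrt\nu$ is a Lipschitz function of $N$. All the quantities in (\ref{eos}) are thus locally Lipschitz in $(n,\beta)$, also across the Landau thresholds.

The de Haas--van Alphen oscillations can be expressed through Hurwitz zeta functions \cite{Dib}. We use the continuous function of period one
\begin{equation}
g(\nu)=-\zeta(-\tfrac12,\{\nu\}),
\end{equation}
where $\{\nu\}$ is the fractional part. By standard identities \cite{DLMF}, $g$ has mean zero, $g(0)=g(1)=-\zeta(-\frac12)>0$, and $g''(\theta)=\frac14\zeta(\frac32,\theta)>0$ on $(0,1)$. So $g$ has exactly two zeros $\theta_1<\theta_2$ in $(0,1)$. They are simple, and $g<0$ between them. Their values, which the proofs do not use, are $\theta_1\simeq0.066$ and $\theta_2\simeq0.657$. We write $\mathcal Z=\mathbb Z+\{\theta_1,\theta_2\}$ and $\bar\theta=(\theta_1+\theta_2)/2$.

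\begin{lemma}\label{lem:mag}
The following hold for all $\beta>0$, with constants independent of $\beta$.

(a) If $0<\nu\le3$, then $p_\parallel>p_\perp$.

(b) If $\nu\ge2$, then
\begin{equation}\label{dhva}
p_\parallel-p_\perp=\lambda(2\beta)^2\,\frac{k_F}{\mu}\,\sqrt\nu\,\big[g(\nu)+O(\nu^{-1/2}\ln\nu)\big].
\end{equation}

(c) There is a constant $K_1$ such that $|p_\parallel-p_\perp|\le K_1U/N(\nu)$ for all $\nu>0$.
\end{lemma}

\begin{proof}
Let $E(r)=\sqrt{1+2\beta r}$ and
\[
G(r)=\sum_\ell\alpha_\ell\Big[\tfrac13(r-\ell)_+^{3/2}-\tfrac{\ell}{2}(r-\ell)_+^{1/2}\Big].
\]
Substituting $k^2=2\beta(r-\ell)$ in (\ref{eos}) and integrating by parts gives
\begin{equation}\label{G}
\frac{p_\parallel-p_\perp}{\lambda(2\beta)^{5/2}}=\int_0^\nu\frac{dG(r)}{E(r)}=\frac{G(\nu)}{\mu}+\beta\int_0^\nu\frac{G(r)}{E(r)^3}\,dr .
\end{equation}

(a) It suffices to show that $G>0$ on $(0,3]$. This is clear on $(0,1]$. On $(1,2)$ and on $(2,3)$ every term of $G$ is convex, and the highest term alone gives $G''\ge3/4$. We have
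\[
G(\tfrac54)=\tfrac{5\sqrt5-10}{24},\qquad G'(\tfrac54)=\tfrac{\sqrt5-2}{4},\qquad
G(\tfrac94)=\tfrac{5-2\sqrt5}{24},\qquad G'(\tfrac94)=\tfrac{6\sqrt5-15}{20}.
\]
At both points $G>0.02$ and $|G'|<0.08$. Hence $G>0.02-\frac23(0.08)^2>0$ on $[1,3]$.

(b) Put $N_a(r)=\sum\alpha_\ell(r-\ell)_+^a$, so that $G=\frac56N_{3/2}-\frac r2N_{1/2}$. For $a=\frac12,\frac32$ and $r\ge1$, the large-argument expansion of the Hurwitz function \cite{DLMF} gives
\[
N_a(r)=2\zeta(-a,\{r\})-2\zeta(-a,r+1)-r^a=\frac{2r^{a+1}}{a+1}+2\zeta(-a,\{r\})+O(r^{a-1}).
\]
The terms in $r^{5/2}$ cancel in $G$, leaving $G(r)=rg(r)+O(r^{1/2})$. Because $g$ has mean zero, $G_1(r)=\int_0^rG$ is $O(r^{3/2})$ for $r\ge1$. For $r\le1$ it equals $\frac2{15}r^{5/2}$. The last term of (\ref{G}) is
\[
\beta\,G_1(\nu)\,\mu^{-3}+3\beta^2\int_0^\nu G_1E^{-5}\,dr .
\]
Now $\beta\le E(r)^2/2r$, and $E(r)\ge\mu\sqrt{r/\nu}$ for $r\le\nu$. The modulus of this term is therefore at most
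\[
\frac{|G_1(\nu)|}{2\nu\mu}+\frac{3\sqrt\nu}{4\mu}\int_0^\nu|G_1|\,r^{-5/2}dr=O\Big(\frac{\sqrt\nu\,\ln\nu}{\mu}\Big).
\]
Since $\sqrt{2\beta\nu}=k_F$, this proves (\ref{dhva}).

(c) From $U=\mu n-p_\parallel\ge\mu n-U$ we get $U\ge\mu n/2$. For $\nu\ge2$, combine this with (\ref{N}), (\ref{dhva}) and $k_F\le\mu$. For $\nu\le2$, use $|p_\parallel-p_\perp|\le U$.
\end{proof}

\section{Dimensionless Variables}

Let $H_c=\sqrt{\kappa\lambda/3}$ and $\tau=-\frac13\ln V$, and let a prime denote $d/d\tau$. We introduce
\begin{equation}
R=-\frac{VH}{H_c},\qquad P=\frac{V\Sigma^z}{2H_c},\qquad Q=\frac{V(\Sigma^x-\Sigma^y)}{2\sqrt3\,H_c},\qquad W=\frac{V^2\UU}{\lambda},\qquad \phi=\ln N(\nu).
\end{equation}
By (\ref{cons}) and (\ref{N}), $\phi=\phi_0+\ln(\sqrt{AB}/C)$. The filling thus depends only on the shape of a comoving volume, and not on its size. Equations (\ref{einstein}) become
\begin{equation}\label{sys}
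R^2=P^2+Q^2+W,\qquad Q'=0,\qquad \phi'=-\frac{3P}{R},\qquad P'=\Delta\frac WR,\qquad R'=-h\frac WR,
\end{equation}
where
\begin{equation}
\Delta=\frac{\PP_\parallel-\PP_\perp}{\UU}\in[-2,1],\qquad h=1+\frac{\TT}{2\,\UU}\in[1,\tfrac32].
\end{equation}
For $b=0$ we have the better bound $\Delta>-\frac12$. The contraction rates $u_i=-VH_i/H_c$ satisfy
\begin{equation}\label{u}
u_{x,y}=R+P\mp\sqrt3\,Q,\qquad u_z=R-2P,\qquad u_i'=-\frac{3V^2}{\lambda R}\Big(\PP_i+\frac{\TT}{2}\Big).
\end{equation}
For $b=0$ all three are strictly decreasing.

Put $\xi=(n/\lambda)^{1/3}=\xi_0e^\tau$, so that $2\beta=\xi^2e^{-2\phi/3}$. By (\ref{N}),
\begin{equation}\label{F}
\UU=\lambda\xi^4F,\qquad W=\xi_0^4e^{-2\tau}F,\qquad 0\le F-F_\infty(\phi)\le1/\xi,
\end{equation}
with
\[
F_\infty(\phi)=f(\phi)+be^{-4\phi/3},\qquad f(\phi)=e^{-4\phi/3}\int_0^{e^\phi}\!\sqrt{\nu(X)}\,dX .
\]
The function $f$ is positive and equals $\frac12e^{2\phi/3}$ for $\phi\le0$. It has a positive limit as $\phi\to\infty$, since $N\sim\frac43\nu^{3/2}$. In particular $f$ is bounded, and the gas part of $W$ obeys
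\begin{equation}\label{Wg}
W_g:=V^2U/\lambda\le\big(\xi_0^4\sup f+\xi_0^3\big)\,e^{-2\tau}.
\end{equation}
Evaluating the integral level by level gives
\begin{equation}\label{D}
\frac{dF_\infty}{d\phi}=\tfrac13e^{-4\phi/3}\big[D(\nu)-4b\big],\qquad
D(\nu)=\nu+2\sum_{1\le\ell<\nu}\Big[\sqrt{\nu(\nu-\ell)}-2\ell\,\mathrm{arccosh}\sqrt{\nu/\ell}\,\Big].
\end{equation}
On $(0,1]$ we have $D=\nu$. On $[\ell,\ell+1]$ with $\ell\ge1$, $D$ is analytic in $\sqrt{\nu-\ell}$, with nonzero linear term $-2\sqrt{\ell(\nu-\ell)}$. The roots of $D=4b$ therefore form a discrete set. Also $\int_0^\nu r^{-1/2}dG=D/2$, so (\ref{G}) gives
\begin{equation}\label{Dlim}
\Delta\to\frac{e^{-4\phi/3}\,[D(\nu)-4b]}{2F_\infty(\phi)}\qquad\text{as }\xi\to\infty,\text{ locally uniformly in }\phi .
\end{equation}

Regard $R$ as a function of $(\tau,\phi,P)$ through the constraint. By (\ref{firstlaw}), $\partial_\phi W=\frac23\Delta W$, so
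\begin{equation}\label{ham}
\phi'=-3\,\partial_PR,\qquad P'=3\,\partial_\phi R .
\end{equation}
This is a Hamiltonian system with a locally Lipschitz vector field. Since $|\phi'|\le3$ and $|P|\le R\le R_0$, its solutions exist for all $\tau\ge0$.

\begin{lemma}\label{lem:basic}
Every solution satisfies $R_0e^{-3\tau/2}\le R\le R_0$. The limits $R_*$ and $P_*$ of $R$ and $P$ as $\tau\to\infty$ exist, $W$ is integrable and tends to zero, and $R_*^2=P_*^2+Q^2$. If $b=0$, and $\nu\le3$ and $P\ge0$ at some time, then afterwards $P$ strictly increases and $\nu$ strictly decreases.
\end{lemma}

\begin{proof}
The bounds follow from $-\frac32R\le R'<0$. Since $|P'|\le2|R'|$, both $R$ and $P$ converge, and so does $W$. The identity $(R^2)'=-2hW$ shows that $W$ is integrable, so its limit is zero. For the last statement, Lemma~\ref{lem:mag}(a) gives $P'>0$ while $\nu\le3$, and $\nu$ decreases while $P>0$.
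\end{proof}

In the axisymmetric case $Q=0$, put $s=P/R\in(-1,1)$. Then $W/R^2=1-s^2$ and
\begin{equation}\label{s}
\phi'=-3s,\qquad s'=(1-s^2)(\Delta+hs).
\end{equation}
The next lemma says that at large filling, the current phase of the oscillation decides the outcome. The reason is that the shear gained while crossing part of one period is of order $1/\nu$, whereas the stress anisotropy met later is only of order $\nu^{-3/2}$.

\begin{lemma}\label{lem:decide}
There are absolute constants $K$ and $\bar\nu$ with the following property. Let $Q=0$, and suppose that at some time the filling is $\nu_1\ge\bar\nu$, with
\begin{equation}\label{dist}
\mathrm{dist}(\nu_1,\mathcal Z)\ge K\nu_1^{-1/2}\ln\nu_1 .
\end{equation}

(a) If $b\ge0$, $g(\nu_1)<0$ and $s\le0$ at that time, then $s\to-1$.

(b) If $b=0$, $g(\nu_1)>0$ and $s\ge0$ at that time, then $s\to1$.
\end{lemma}

\begin{proof}
Let $\varsigma$ be the sign of $g(\nu_1)$, and let $\phi_1=\ln N(\nu_1)$. Put $v=\varsigma s$ and $d=\varsigma(\phi_1-\phi)$. Then
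\[
d'=3v,\qquad (\mathrm{artanh}\,v)'=\varsigma\Delta+hv .
\]
Let $\eta=\frac12K\nu_1^{-1/2}\ln\nu_1$. The zeros of $g$ are simple, so $|g|\ge c\eta$ on the window $|\nu-\nu_1|\le\eta$, with $c>0$ absolute. Fix $K$ so that this exceeds the error in (\ref{dhva}). Then $\varsigma\Delta>0$ in the window for every $\beta$. In case (a) the Maxwell term only makes $\Delta$ more negative.

Inside the window, $v$ therefore becomes positive and increases, with $(\mathrm{artanh}\,v)'\ge d'/3$. The solution leaves the window in finite time. Termwise differentiation gives $dN/d\nu\ge N/2\nu$, so $d\ge\eta/3\nu_1$ at the exit. At that time
\[
v\ge\tanh(d/3)\ge v_1:=\tanh(\eta/9\nu_1).
\]

Now $v_1$ is of order $\nu_1^{-3/2}\ln\nu_1$, while $e^{-\phi_1}\sim\frac34\nu_1^{-3/2}$. Choose $\bar\nu$ so large that $K_1e^{6-\phi_1}\le v_1/2$. Lemma~\ref{lem:mag}(c) then gives $\varsigma\Delta\ge-v_1/2$, for all $d\ge0$ in case (a) and for $0\le d\le6$ in case (b). In these ranges $v$ keeps increasing, and $(\mathrm{artanh}\,v)'\ge v/2=d'/6$.

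This proves (a). In case (b) it gives $v\ge\tanh1>\frac12$ when $d=6$. From then on, $\Delta>-\frac12$ gives $(\mathrm{artanh}\,v)'\ge v-\frac12$, so $v\to1$.
\end{proof}

\section{Results and Discussion}

\subsection{Singularities}

We call a singularity \emph{Kasner} if the limits $q_i=\lim H_i/\Theta$ exist and satisfy $\sum q_i=\sum q_i^2=1$. It is an \emph{axial cigar} if $q_z<0$, and a \emph{pancake} if $(q_x,q_y,q_z)=(0,0,1)$. We call a singularity at time $t_s$ \emph{isotropic} if $H_i/\Theta\to\frac13$ and each of $A$, $B$, $C$ is asymptotic to a positive multiple of $(t_s-t)^{1/2}$.

\begin{theorem}\label{thm:class}
Let $b\ge0$. Every collapsing solution ends at a time $t_s\in[1/|\Theta_0|,\,2/|\Theta_0|]$, where $R_{ab}R^{ab}\to\infty$. Moreover:

(a) The singularity is either Kasner or isotropic.

(b) At an isotropic singularity the filling tends to a finite root of $D(\nu)=4b$.

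(c) An isotropic singularity requires $\Sigma^x_0=\Sigma^y_0$. Among such data, those that lead to one have Lebesgue measure zero.

(d) If $b>0$, then $C\to0$ in every solution, and $q_z>0$ at every Kasner singularity. No axial cigar occurs.
\end{theorem}

The proof uses the energy at fixed volume as a potential, together with a nearly monotone function built from it. Devices of this kind are standard in Bianchi cosmology \cite{CH,WE}. The additional difficulty here is that the potential has infinitely many critical points, which accumulate at infinite filling.

\begin{proof}
The bounds on $t_s=\int_0^\infty e^{-3\tau}d\tau/(H_cR)$ follow from Lemma~\ref{lem:basic}. Also $R_{ab}R^{ab}=\kappa^2T_{ab}T^{ab}\ge\kappa^2n^2\to\infty$.

If $R_*>0$, then $q_i=\lim u_i/3R$ exists, and $R_*^2=P_*^2+Q^2$ gives the Kasner relations. In Steps 1--4 we assume $R_*=0$. Then $P_*=Q=0$, and (\ref{s}) applies.

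\emph{Step 1: a nearly monotone function.} We first note that $F$ is bounded below by a positive constant along the solution. For $b>0$ this holds because $\inf F_\infty>0$. For $b=0$, Lemma~\ref{lem:basic} and $P_*=0$ force $P<0$, and hence $\phi'>0$, whenever $\nu\le3$. So $\phi$ is bounded below, which gives the claim.

Put $Z=e^{2\tau}R^2/\xi_0^4=F/(1-s^2)$. Then
\begin{equation}\label{Z}
(\ln Z)'=2s^2-(1-s^2)\,\TT/\UU,\qquad 0<\TT/\UU\le1/(\xi F)=O(e^{-\tau}).
\end{equation}
Hence $Z$ has a limit $Z_*\in(0,\infty]$, which is finite exactly when $\int s^2d\tau<\infty$.

\emph{Step 2: $Z_*$ is finite.} Suppose that $Z\to\infty$. We claim that $\phi$ is bounded below. Only the case $b>0$ remains.

By (\ref{F}), there is $\phi_-$ such that $U\le U_B/10$ whenever $\phi\le\phi_-$ and $\tau\ge0$. In that region $\Delta+hs\le-\frac{19}{11}+\frac32<0$. The solution cannot stay there forever, since we would get $s\to-1$ and $\phi\to+\infty$. In the region $\phi\ge\phi_-$ the function $F$ is bounded, so at late times $s$ cannot vanish there. A late excursion below $\phi_-$ thus ends with a return to $\phi_-$ with $s<0$, after which $\phi$ increases forever. This proves the claim.

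It follows that $F$ is bounded and $1-s^2=F/Z\to0$. By (\ref{Z}), $(\ln Z)'\to2$, so $1-s^2$ decays exponentially. Then $(\ln R)'=-h(1-s^2)$ is integrable, which contradicts $R_*=0$.

\emph{Step 3: the filling converges.} Now $s^2$ is integrable and $s'$ is bounded, so $s\to0$. Therefore $F_\infty(\phi(\tau))\to Z_*$. By (\ref{D}), $F_\infty$ is constant on no interval, so $\phi$ has a limit $\phi_*\in[-\infty,+\infty]$.

The value $-\infty$ is excluded by Step 1 if $b=0$, and by $F_\infty(-\infty)=\infty$ if $b>0$. Suppose that $\phi_*=+\infty$. For a large integer $\ell$, consider the first time at which $\nu=\ell+\bar\theta$. At that time $s\le0$, so Lemma~\ref{lem:decide}(a) gives $s\to-1$. This contradicts $s\to0$. Hence $\phi_*$ is finite.

By (\ref{s}) and (\ref{Dlim}), $s'$ now converges. Its limit must be zero, which means that $D=4b$ at the limiting filling. Since $Z$ converges, $R\sim\mathrm{const}\cdot e^{-\tau}$ and $t_s-t\sim\mathrm{const}\cdot e^{-2\tau}$. Finally, $A=B$ and $A/C$ has a positive limit. The singularity is isotropic, and (a) and (b) are proved.

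\emph{Step 4: measure zero.} Fix $\xi_0$ and $Q=0$. Let $S_m$ be the closed set of data $(\phi_0,P_0)$ for which $|\phi|\le m$ and $|P|\le me^{-\tau}$ for all $\tau\ge0$. By Step 3, every isotropic solution starts in some $S_m$ with $m\in\mathbb N$. The flow of (\ref{ham}) preserves area and carries $S_m$ into a rectangle of area $4m^2e^{-\tau}$. So $S_m$ is null. Fubini's theorem gives (c). The conclusion also holds in the variables $(\mu_0,\beta_0,\Sigma^z_0)$, which are locally Lipschitz functions of $(\xi_0,\phi_0,P_0)$.

\emph{Step 5: the Maxwell stress.} Let $b>0$. The Maxwell part of $W$ is a positive constant times $C^2$, so $W\to0$ forces $C\to0$. At a Kasner singularity this gives $q_z\ge0$.

Suppose that $q_z=0$, so that $u_z\to0$. By (\ref{u}) and $\PP_\parallel+\TT/2\le U$, we have $u_z'\ge-3W_g/R_*$. Integrating from $\tau$ to infinity and using (\ref{Wg}) gives $u_z\le\mathrm{const}\cdot e^{-2\tau}$. Since $(\ln C)'=-u_z/R$, the function $\ln C$ is then bounded below. This contradicts $C\to0$.
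\end{proof}

For $Q=0$ there are thus three possible end states. The case $P_*>0$ is the axial cigar $(\frac23,\frac23,-\frac13)$, the case $P_*<0$ is the pancake, and the case $P_*=0$ is isotropic.

\subsection{Strong fields}

Write $k_0=\sqrt{\mu_0^2-1}$ and $L_0=\mathrm{arcsinh}\,k_0$.

\begin{theorem}\label{thm:strong}
(a) Let $b=0$ and $\Sigma_0^z\ge\max(\Sigma_0^x,\Sigma_0^y)$, which includes shear-free data. If $\beta_0\ge k_0^2/6$, the singularity is an axial cigar.

(b) Let $b=0$, with arbitrary initial shear. If
\begin{equation}\label{threshold}
\beta_0\ge\max\Big\{\frac32k_0^2,\;\;\frac{3\sigma_0^2}{H_c^2}\,\frac{\mu_0k_0+L_0}{(\mu_0k_0-L_0)^2}\Big\},
\end{equation}
the singularity is an axial cigar. As $\beta_0\to\infty$ with $\mu_0$ and the shear fixed, $(q_x,q_y,q_z)=(\frac23,\frac23,-\frac13)+O(\beta_0^{-1/2})$.

(c) Let $b>0$. As $\beta_0\to\infty$ with $\mu_0$ and the shear fixed, the singularity is Kasner and $(q_x,q_y,q_z)\to(0,0,1)$.
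\end{theorem}

\begin{proof}
(a) The hypotheses say that $\nu_0\le3$ and $\sqrt3P_0\ge|Q|$. By Lemma~\ref{lem:basic}, $\sqrt3P_*>|Q|$. Hence $0<R_*<2P_*$, which means $q_z<0$.

For (b) and (c), divide $P,Q,R$ by $R_0$ and $W$ by $R_0^2$. This leaves (\ref{sys}) unchanged and makes $R_0=1$.

(b) While $\nu\le1$, we have $p_\perp=0$, $\nu=e^{2\phi}$, $k_F=k_0/C$ and
\[
U,\;p_\parallel=\lambda\beta\,(\mu k_F\pm\mathrm{arcsinh}\,k_F).
\]
The ratio $\omega=p_\parallel/U\in(0,1)$ increases with $k_F$. Also $\Delta=\omega$ and $h=(3-\omega)/2$. Condition (\ref{threshold}) implies
\[
\nu_0\le\frac13,\qquad \delta^2:=P_0^2+Q^2=\frac{\sigma_0^2}{\sigma_0^2+\kappa U_0}\le\frac{\omega_0^2}{9}.
\]
In particular $u_z>0$ initially. As long as $\nu\le1$ and $u_z\ge0$, we have $C\le1$ and hence $\omega\ge\omega_0$. Integrating $dP/dR=-2\omega/(3-\omega)$ gives
\begin{equation}\label{PR}
P\ge P_0+\frac{2\omega_0}{3-\omega_0}\,(1-R).
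\end{equation}

We first show that the gas never leaves the lowest level. If $P_0\ge0$, this follows from Lemma~\ref{lem:basic}. If $P_0<0$, consider the initial interval on which $P\le0$ and $\nu\le1$. There (\ref{PR}) gives $R\ge(3+\omega_0)/6$, and $P^2+Q^2\le\delta^2$ because $P$ increases. So
\[
W\ge W_1:=\frac{(3-\omega_0)(1+\omega_0)}{12}.
\]
As $W$ is integrable, the interval is finite. From $d\phi/dP=-3P/(\omega W)$ we obtain
\[
\phi-\phi_0\le\frac{3P_0^2}{2\omega_0W_1}\le\frac{2\omega_0}{(3-\omega_0)(1+\omega_0)}\le\frac12 .
\]
Thus $\nu\le e/3<1$ on the interval, which must end with $P=0$. By Lemma~\ref{lem:basic}, $\nu<1$ and $P$ increases for all time, and $P_*>0$.

Next suppose that $u_z\ge0$ for all time. Then $R_*\ge2P_*$, so $P_*\le|Q|/\sqrt3$ and $R_*\le2|Q|/\sqrt3$. The limit of (\ref{PR}) and the Cauchy--Schwarz inequality give
\[
2\omega_0\le(3-\omega_0)|P_0|+\sqrt3\,(1+\omega_0)|Q|\le2\delta\sqrt{3+\omega_0^2}\le\tfrac43\,\omega_0 ,
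\]
which is false. So $u_z$ vanishes at a finite time. Since it is strictly decreasing, $q_z<0$.

At the time when $u_z=0$ we have $R=2P$, and (\ref{PR}) gives
\[
P\ge\frac{2\omega_0+(3-\omega_0)P_0}{3(1+\omega_0)}\ge\frac{2\omega_0}{9}.
\]
Hence $|Q|/R_*\le9\delta/2\omega_0=O(\beta_0^{-1/2})$. Together with $P_*=(R_*^2-Q^2)^{1/2}$, this gives the exponents.

(c) For large $\beta_0$ we have $\xi_0^3=2\beta_0k_0$, and before the rescaling $R_0^2\ge4b\beta_0^2$. After the rescaling, $P_0$ and $Q$ tend to zero, and (\ref{Wg}) gives $\int_0^\infty W_g\,d\tau=O(\beta_0^{-2/3})$. The Maxwell terms cancel in the combination $(2h+\Delta)\,\UU=3(U-p_\perp)$, so
\[
|(2R-P)'|\le3W_g/R .
\]
As long as $R\ge\frac12$, it follows that $2R-P=2+o(1)$, uniformly in $\tau$. Since $2R-P\le3R$, this forces $R\ge\frac23-o(1)$, so the condition $R\ge\frac12$ persists. Thus $R_*>0$ and $P_*=2(R_*-1)+o(1)\le o(1)$. With $P_*^2=R_*^2-o(1)$, we conclude that $P_*/R_*\to-1$.
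\end{proof}

For the value $\mu_0=2$ used in \cite{UPS}, shear-free data give an axial cigar for all $\beta_0\ge\frac12$. For the shear $(1,0,-1)H_c$ considered there, (\ref{threshold}) reads $\beta_0\ge\frac92$.

The quadratic dependence of (\ref{threshold}) on the shear cannot be improved. An axial cigar has $q_x,q_y>0$. Since $u_x$ and $u_y$ decrease, both transverse directions must be contracting initially. For a shear proportional to $(2,-1,-1)$, with positive factor, this requires $\kappa U_0>3\sigma_0^2$, and $U_0$ is linear in $\beta_0$ for strong fields.

We now show that the strong-field conclusion survives two changes of model.

\begin{proposition}\label{prop:robust}
Let $b=0$, and consider either of the following.

(i) The gas (\ref{eos}) with Fermi--Dirac occupation numbers at a fixed initial temperature $T_0>0$, evolving by (\ref{cons}) with constant entropy per particle.

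(ii) The model of \cite{UPS}. There $\beta\propto(AB)^{-2}$, the stresses are those of the lowest level plus those of the field-free gas at the same $\mu$, and energy balance determines $\mu$.

For fixed $\mu_0>1$ and fixed shear, all sufficiently large $\beta_0$ give an axial cigar, and the exponents tend to $(\frac23,\frac23,-\frac13)$ as $\beta_0\to\infty$.
\end{proposition}

\begin{proof}
In both models $p_\parallel,p_\perp,\TT\ge0$. The equations for $P,Q,R$, the monotonicity of $u_z$, and the statements of Lemma~\ref{lem:basic} on $P,R,W$ before its last sentence use nothing else. Since $|H_i|\le3|H|$, the derivatives of $\ln U$ and $\ln\beta$, and of $\ln n$ in (i), are bounded by absolute constants. So the solutions exist for all $\tau$.

Fix $\tau_1$. On $[0,\tau_1]$ we have $\beta\to\infty$ uniformly as $\beta_0\to\infty$. Meanwhile $U/\beta$, and $n/\beta$ in (i), stay in a fixed compact subset of $(0,\infty)$. We claim that $\Delta\ge c(\tau_1)>0$ on this interval for large $\beta_0$.

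In (ii), the bounds on $U/\beta$ confine $\mu$ to a compact subset of $(1,\infty)$. The claim then follows from $p_\parallel-p_\perp=\lambda\beta(\mu k_F-\mathrm{arcsinh}\,k_F)$.

In (i), the inequality $\ln(1+z)\ge z/(1+z)$ in the grand potential gives $nT\le p_\parallel\le U$, so $T$ is bounded. If $\mu>1$, the lowest-level states with $k\le k_F$ are at least half filled, so $n\ge\lambda\beta k_F$ and $\mu$ is bounded above. The levels $\ell\ge1$ have $E\ge\sqrt{2\beta}$, and therefore contribute $o(\beta)$ to $n$ and to $p_\perp$. So the lowest level holds a density of at least $\mathrm{const}\cdot\beta$. Its occupation numbers are at most one and $k^2/E$ increases with $k$, so it contributes at least $\mathrm{const}\cdot\beta$ to $p_\parallel$. This proves the claim.

Normalize $R_0=1$. The ratio $s=P/R$ obeys $s'=(1-s^2-Q^2/R^2)(\Delta+hs)$, and $s(0)\to0$. Since $R\ge e^{-3\tau/2}$, we have $Q/R\to0$ uniformly on $[0,\tau_1]$. For large $\beta_0$ the first factor is thus at least $\frac12$ while $|s|\le\frac35$.

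The bound $\Delta\ge c(1)$ brings $s$, by $\tau=1$, to a value $s_1\in(0,\frac35)$ independent of $\beta_0$. After that, $s'\ge s/2$ until $s=\frac35$. Choosing $\tau_1=1+2\ln(3/5s_1)$, we find a time at which $-u_z=R/5\ge\frac15e^{-3\tau_1/2}$. Now $-u_z$ is nondecreasing and at most $R$. Hence $q_z<0$, $R_*$ is bounded below independently of $\beta_0$, and $Q/R_*\to0$.
\end{proof}

\subsection{Weak fields and critical subspaces}

For fixed $\mu_0$, the initial filling $\nu_0=(\mu_0^2-1)/2\beta_0$ is proportional to the inverse field.

\begin{theorem}\label{thm:weak}
Consider shear-free initial data, and let $K$ and $\bar\nu$ be the constants of Lemma~\ref{lem:decide}.

(a) Let $b=0$ and let $\mu_0>1$ be arbitrary. Suppose that $\nu_0\ge\bar\nu$ and $\mathrm{dist}(\nu_0,\mathcal Z)\ge K\nu_0^{-1/2}\ln\nu_0$. Then the singularity is
\begin{equation}\label{law}
\text{an axial cigar if }\ \zeta(-\tfrac12,\{\nu_0\})<0,\qquad\text{a pancake if }\ \zeta(-\tfrac12,\{\nu_0\})>0 .
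\end{equation}

(b) Let $b=0$ and fix $\mu_0>1$. Each window excluded in (a), around a sufficiently large point of $\mathcal Z$, contains a value of $\nu_0$ for which the singularity is isotropic.

(c) Fix any $b\ge0$ and $\mu_0>1$. For every sufficiently large integer $\ell$, there is a solution with $\ell<\nu<\ell+\bar\theta$ at all times, and its singularity is isotropic. In particular, infinitely many roots of $D=4b$ are attained.
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:decide} at $\tau=0$, where $s=0$. It gives $s\to\pm1$. By Theorem~\ref{thm:class} the singularity is then Kasner, and $P_*$ has the sign of $g(\nu_0)$.

(b) For $b=0$, equation (\ref{Wg}) gives $R^2-R_*^2=O(e^{-2\tau})$, locally uniformly in the data. Since $|P-P_*|\le2(R-R_*)$, the limit $P_*$ is a continuous function of the data. By (a) it has opposite signs on the two sides of a window, so it vanishes somewhere inside.

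(c) We use Wa\.zewski's shooting argument \cite{Hartman} in the strip $\ell\le\nu\le\ell+\bar\theta$. We have $k_F=\xi\sqrt\nu\,N(\nu)^{-1/3}$, where $\xi$ increases with time and $\sqrt\nu\,N^{-1/3}\to(3/4)^{1/3}$. For large $\ell$, a solution that starts in the strip therefore has $k_F\ge k_0/2$ while it stays there. So $k_F/\mu$ is bounded below, independently of $\ell$. By (\ref{dhva}),
\[
\PP_\parallel-\PP_\perp=\lambda(2\beta)^2\Big\{\frac{k_F}{\mu}\sqrt\nu\,\big[g(\nu)+o(1)\big]-2b\Big\}.
\]
For large $\ell$ we thus have, at all times, $\Delta>0$ on the lower edge of the strip and $\Delta<0$ on the upper edge.

At a first contact with the lower edge, $s\ge0$. If $s=0$, then $s'=\Delta>0$. In either case the solution leaves the strip at once. The same holds at the upper edge, with the signs reversed.

The values $\nu_0\in[\ell,\ell+\bar\theta]$ whose solutions first exit through the lower edge therefore form a relatively open set, and so do those that first exit through the upper edge. These two sets are disjoint, and each contains an endpoint. By connectedness, some $\nu_0$ lies in neither. Its solution never touches an edge, so $\phi$ is bounded. A Kasner singularity with $Q=0$ has $\phi'\to\mp3$, so this one is isotropic.
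\end{proof}

By (\ref{law}), the outcome is asymptotically periodic in $1/\beta_0$, with the de Haas--van Alphen period $2/(\mu_0^2-1)$. Pancakes fill a fraction $\theta_2-\theta_1\simeq0.59$ of each period and axial cigars fill the rest, whatever the density. Arbitrarily weak fields therefore produce all three end states.

The isotropic solutions also have a direct physical meaning. By (\ref{Dlim}), the condition $D=4b$ says that the total stress of the ultrarelativistic system is isotropic. For $b=0$ these states are the zeros of the magnetization. For the Maxwell value of $b$ they satisfy $\B=4\pi\M$, so they are the Landau orbital ferromagnetic states of Lee, Canuto, Chiu and Chiuderi \cite{LOFER}. Theorems~\ref{thm:class} and \ref{thm:weak} show that these states are the only possible non-Kasner end points of the collapse, and that infinitely many of them are reached.

\section{Conclusion}

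We have classified the end states of a collapsing degenerate electron gas in a Bianchi-I spacetime with an aligned magnetic field. When only the gas gravitates, the strong-field cigar found numerically in \cite{UPS} is now proved. The threshold is explicit and has the optimal growth in the shear, and the conclusion persists at finite temperature. At weak fields the single-threshold picture fails. The type of singularity oscillates with the inverse field, and isotropic singularities occur only for exceptional data. When the Maxwell stress is included, the axial cigar disappears altogether, but isotropic singularities survive at the self-magnetized states.

These are statements about the model, which assumes homogeneity and an ideal gas at all densities. Theorem~\ref{thm:weak} relies on zero temperature, since heating damps the oscillations. We have not computed the constants $K$ and $\bar\nu$, nor shown that the outcome switches only once inside each of the shrinking windows around $\mathcal Z$.

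\end{document}
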